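\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Nowhere vanishing twisted one-forms and abelian factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Popa and Schnell \cite{PS14} proved that a smooth projective variety $X$ with $g$ pointwise linearly independent (PLI) holomorphic one-forms has $\kappa(X)\le \dim X-g$. Chen, Church and Hao \cite[Thms.~A and D]{CCH23} described the case of equality. Such an $X$ is birational to a quotient $(A\times Z)/G$, where $A$ is an abelian variety of dimension $g$, $Z$ is of general type, and the finite group $G$ acts on $A$ by translations. If $X$ is minimal, it is isomorphic to such a quotient. Church \cite{Chu24} and Hao, Wang and Zhang \cite{HWZ24} removed the condition on $\kappa(X)$ for varieties with a good minimal model, and Pietig \cite{Pie26} obtained a K\"ahler version. All of these arguments begin by integrating the forms to a map to the Albanese variety.

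We show that these structure theorems persist, up to an \'etale cover, under a hypothesis which does not supply any holomorphic one-form:
\begin{equation}\tag{$\dagger$}
\text{$\Omega^1_X$ contains a subbundle $E$ of rank $g\ge 1$ whose dual $E^*$ is nef.}
\end{equation}
We call $E$ \emph{integrable} if it is the conormal bundle of a regular foliation. Holomorphic one-forms are closed, so PLI forms span an integrable $E$, which is moreover trivial. Forms with poles give many examples with $c_1(E)\neq0$ (Example~\ref{ex:turbulent}). Our first result extends \cite[Thm.~A]{CCH23} from trivial to arbitrary nef normal bundles.

\begin{Lthm}\label{thm:A}
Let $X$ be a smooth minimal projective variety with $\kappa(X)=\dim X-g$. The following are equivalent:
\begin{enumerate}
\item $X$ satisfies $(\dagger)$ with $E$ integrable;
\item $X$ has a finite \'etale cover $A\times Z$, where $A$ is an abelian variety of dimension $g$ and $Z$ is a smooth minimal model of general type.
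\end{enumerate}
Given $E$, the cover can be chosen so that $E$ is generically spanned by forms $dz_i+\eta_i$, where $dz_1,\dots,dz_g$ is a basis of $H^0(A,\Omega^1_A)$ and the $\eta_i$ are closed rational one-forms on $Z$.
\end{Lthm}

For $g=\dim X$ this is contained in the work of Demailly, Peternell and Schneider on nef tangent bundles \cite{DPS94}. For surfaces it can be read off from Brunella's classification of regular foliations \cite{Bru97}. Druel \cite{Dru26} has recently obtained related results for transversely projectively flat foliations. We deduce Theorem~\ref{thm:A} from the following statement, which does not require minimality and whose first part does not require integrability.

\begin{Lthm}\label{thm:B}
Let $X$ be a smooth projective variety satisfying $(\dagger)$ with $\kappa(X)=\dim X-g$.
\begin{enumerate}
\item $X$ has a good minimal model. The general fibers of its Iitaka fibration are all isomorphic to one \'etale quotient of an abelian variety.
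\item If $E$ is integrable, then a finite \'etale cover of $X$ is birational to $A\times Z$, with $A$ an abelian variety of dimension $g$ and $Z$ of general type.
\end{enumerate}
\end{Lthm}

If $E$ is spanned by twisted forms which are integrable one at a time, no assumption on the Kodaira dimension is needed. When all the $L_i$ are trivial, the next theorem is the solution of \cite[Conj.~B]{CCH23} for good minimal models given in \cite[Thm.~C]{Chu24} and \cite[Thm.~1.2]{HWZ24}.

\begin{Lthm}\label{thm:C}
Let $X$ be a smooth good minimal model and let $L_1,\dots,L_g$ be nef line bundles. Suppose that $\theta_i\in H^0(X,\Omega^1_X\otimes L_i)$, $1\le i\le g$, are PLI and satisfy $\theta_i\wedge d\theta_i=0$. Then $X$ has a finite \'etale cover $A\times Z$ with $A$ an abelian variety of dimension at least $g$. On this cover $\theta_i$ is proportional to $\alpha_i+\eta_i$, where $\alpha_1,\dots,\alpha_g\in H^0(A,\Omega^1_A)$ are linearly independent and the $\eta_i$ are closed rational one-forms on $Z$.
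\end{Lthm}

One might hope that $(\dagger)$ alone produces an abelian factor of dimension $g$. This fails in two ways. Without integrability, Theorems~\ref{thm:A} and~\ref{thm:C} are false for a minimal threefold with $\kappa=2$ and $g=1$ (Example~\ref{ex:nonint}). With $E$ integrable, the factor need not exist when $g\ge2$ and $\kappa(X)=\dim X-g-2$ (Example~\ref{ex:shimura}). We do not know whether it exists for every integrable $E$ when $g\geq 2$ and $\kappa(X)=\dim X-g-1$.

Since no Albanese map is available at the start, the abelian variety has to be found by other means. In \S2 we adapt the method of \cite{PS14} to show that twisted forms cannot vanish along the Iitaka fibers. This gives an isotrivial fibration, but its monodromy may now act nontrivially on the one-forms of the fiber. The main new step, in \S3, shows that for integrable $E$ the cover which kills this monodromy is unramified over $X$. We degenerate a curve in a fiber into the branch divisor, and use nefness to trap the limit in a single leaf. The theorems are proved in \S4.

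\medskip
\noindent\textbf{Conventions.} We work over $\C$ and put $n=\dim X$. A \emph{minimal model} is a terminal $\Q$-factorial projective variety with nef canonical class; it is \emph{good} if this class is semiample. A \emph{cover} is a generically finite surjective morphism from a smooth projective variety. We often omit pullbacks from the notation. A nef vector bundle with $c_1\equiv 0$ is \emph{numerically flat}, and is then flat by \cite[Thm.~1.18]{DPS94} and \cite[Cor.~3.10]{Sim92}. A smooth projective variety with $K\equiv0$ has a finite \'etale cover which is the product of an abelian variety and a simply connected variety \cite{Bea83}; we call this a \emph{Beauville--Bogomolov cover}.

\section{PLI twisted one-forms}

We begin with the basic example.

\begin{example}\label{ex:turbulent}
Let $A$ be an abelian variety of dimension $g$, and let $\eta_1,\dots,\eta_g$ be rational one-forms on a smooth projective curve $C$. The forms $dz_i+\eta_i$ generically span a subbundle of $\cO_C^{\oplus g}\oplus\Omega^1_C$, which pulls back to an integrable subbundle $E\subset\Omega^1_{A\times C}$. On $C$ there is an inclusion $\cO_C^{\oplus g}\subset E^*$, so $E^*$ is nef. It has positive degree as soon as some $\eta_i$ has a pole. For $g=1$ these are the turbulent foliations of \cite{Bru97}.
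\end{example}

The next lemma takes the place of \cite[Thm.~2.1]{PS14}. Its proof combines the Koszul complex, as used by Zhang \cite{Zha97}, with the covering and Hodge module constructions of \cite{VZ01,PS14,PS17}. We use the following standard fact.

\begin{quote}
(D) A nef line bundle which is torsion on the general fiber of a fibration is $\Q$-linearly equivalent to the pullback of a nef $\Q$-divisor, after birational modifications of the source and the base.
\end{quote}
Indeed, a multiple is represented by a vertical divisor. On an equidimensional model over a smooth base, a nef vertical divisor is a pullback by Zariski's lemma.

\begin{lemma}\label{lem:key}
Let $X$ be smooth projective and let $D$ be a simple normal crossing divisor on $X$, possibly zero. Let $p\colon Y\to X$ be a cover, and let $h\colon Y\to S$ be a fibration onto a smooth projective variety, with general fiber $\Phi$. Let $L$ be a nef line bundle on $Y$ which is torsion on $\Phi$, and let $\theta\colon p^*T_X\to L$ be a map which is surjective on $p^*T_X(-\log D)$. Suppose that
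\[ p^*(K_X+\tfrac12D)+tL-h^*\Theta \]
is $\Q$-effective for some big $\Q$-divisor $\Theta$ and some $t\in\{0,1\}$. Then the induced form $\theta_Y\in H^0(Y,\Omega^1_Y\otimes L)$ does not vanish identically on $T_\Phi$. In particular $\dim\Phi>0$.
\end{lemma}

\begin{proof}
Suppose that it does. We are free to replace $Y$ and $S$ by covers. By (D), followed by covers and Stein factorization, we may assume that $L=h^*L_S$ for a nef line bundle $L_S$. Then $\theta_Y=h^*\theta_S$ for a rational section $\theta_S$ of $\Omega^1_S\otimes L_S$, which is regular because its pullback is. From now on the fibers of $h$ need not be connected.

Adding $L_S$ to $\Theta$ if necessary, we take $t=1$. Subtracting an effective divisor, we take $\Theta$ ample. After a finite Bloch--Gieseker cover of $S$, it is an ample line bundle. Extracting roots on $Y$, we obtain a nonzero section
\[ s\in H^0\bigl(Y,\,p^*\Omega_X^n(\log D)\otimes L\otimes h^*\Theta^{-1}\bigr) \]
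which vanishes along $p^{-1}(D)$. Because of this vanishing, contraction with $s$ produces forms without poles on $Y$. It gives maps
\[ \textstyle\bigwedge^j p^*T_X(-\log D)\otimes L^{-j}\longrightarrow \mathcal K^{-j}:=\Omega_Y^{n-j}\otimes L^{1-j}\otimes h^*\Theta^{-1}. \]
Up to signs, these form a morphism from the Koszul complex of $\theta$ to the complex $\mathcal K$ with differential $\theta_Y\wedge$. The Koszul complex is exact and $1$ maps to $s$. Hence the class of $s$ in $\mathbb H^0(Y,\mathcal K)$ is zero. We show that it is also nonzero.

Put $\mathcal S=\operatorname{Sym}T_S$. Let $\mathcal C$ be the complex with $\Omega_Y^{n-j}\otimes h^*\mathcal S$ in degree $-j$, whose differential is multiplication by the canonical section of $\Omega^1_Y\otimes h^*T_S$. It is graded by giving $\Omega_Y^{n-j}\otimes\operatorname{Sym}^aT_S$ the weight $a+j$. By Laumon's formula and Saito's direct image theorem (\cite{Lau83}, \cite[Thm.~5.3.1]{Sai88}; see \cite{PS14,PS17}), $R^ih_*\mathcal C$ is the associated graded module of a polarizable Hodge module $\mathcal M_i$ on $S$. Saito's vanishing theorem \cite[\S2.g]{Sai90} states that
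\begin{equation}\label{eq:saito}
\mathbb H^m\bigl(S,\operatorname{gr}_k\operatorname{DR}(\mathcal M_i)\otimes H^{-1}\bigr)=0\qquad\text{for $m<0$, all $k$, and $H$ ample.}
\end{equation}

For a complex $\mathcal G$ of graded $\mathcal S$-modules with nonnegative weights, let
\[ \Psi(\mathcal G)=\bigoplus_{k,b\geq0}\ \mathcal G_{k-b}\otimes\textstyle\bigwedge^bT_S\otimes L_S^{1-k}\otimes\Theta^{-1}[b], \]
with the Koszul differential of the commuting operators $v-\theta_S(v)$, $v\in T_S$. The terms with $k\le k_0$ form a subcomplex, and the successive quotients are $\operatorname{gr}_k\operatorname{DR}(\mathcal G)\otimes L_S^{1-k}\otimes\Theta^{-1}$. The same construction makes sense on $Y$ and commutes with $Rh_*$ by the projection formula. The terms of $\mathcal C$ are locally free over $h^*\mathcal S$, so the substitution $v\mapsto\theta_S(v)$ is a quasi-isomorphism $\Psi(\mathcal C)\to\mathcal K$. We obtain a map
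\[ \mathbb H^0(Y,\mathcal K)=\mathbb H^0\bigl(S,\Psi(Rh_*\mathcal C)\bigr)\longrightarrow\mathbb H^0\bigl(S,\Psi(\tau_{\ge0}Rh_*\mathcal C)\bigr). \]
The subcomplex $k=0$ on the right is $Rh_*\omega_Y\otimes L_S\otimes\Theta^{-1}$, and $s$ is a nonzero element of its $\mathbb H^0$. For $k\ge1$ the bundle $L_S^{k-1}\otimes\Theta$ is ample, and only the $\mathcal M_i$ with $i\ge0$ occur. So the quotient by this subcomplex has $\mathbb H^{-1}=0$ by \eqref{eq:saito}. Hence the image of $s$ is nonzero, a contradiction.
\end{proof}

For the rest of this section, $X$ satisfies $(\dagger)$ and $\kappa(X)=k:=n-g$. Let $\mu\colon X'\to X$ be birational and let $f\colon X'\to S$ be a model of the Iitaka fibration, with $X'$ and $S$ smooth. Fix an ample $\Q$-divisor $\Theta$ on $S$ such that $\mu^*K_X-f^*\Theta$ is $\Q$-effective. Let $F$ be a very general fiber of $f$.

\begin{lemma}\label{lem:gmm}
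The bundle $E|_F$ is numerically flat, and $X$ has a good minimal model.
\end{lemma}

\begin{proof}
Let $L$ be the tautological quotient of $E^*$ on $\PP(\mu^*E^*)$, and let $H$ be very ample on $X'$. Then $L$ is nef and $L+H$ is ample. Let $Y$ be the intersection of $g-1$ very general members of a fixed very ample multiple of $L+H$. This is a cover of $X$ on which $T_X$ surjects onto $L$. By Lemma~\ref{lem:key} with $h=\mathrm{id}$,
\begin{equation}\label{eq:notbig}
K_X+L\ \text{ is not big on }Y.
\end{equation}
Thus the nef class $\xi=\Theta+L$ satisfies $\xi^n\cdot(L+H)^{g-1}=0$. Every term in the expansion is nonnegative, so $\Theta^kL^gH^{g-1}=0$. This says that $c_1(E|_F)\cdot H^{g-1}=0$, which proves the first assertion.

Let $P_\sigma(K_F)$ be the positive part of the divisorial Zariski decomposition \cite[Ch.~III]{Nak04}, and put $\delta=P_\sigma(K_F)\cdot H^{g-1}$. We claim that $\delta=0$. Let $\epsilon>0$ be small and rational, and let $m$ be sufficiently large and divisible. The moving part of $|m(K_F+\epsilon H)|$ has degree at least $m\delta$. By \cite[Thm.~A]{DM19} there is a constant $c>0$, independent of $\epsilon$ and $m$, such that
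\[ f_*\cO_{X'}\bigl(m(K_{X'}+\epsilon H)\bigr)\otimes\cO_S(mc\Theta) \]
is generically generated by global sections. So all sections of $m(K_F+\epsilon H)$ extend to sections of $m(K_{X'}+\epsilon H+c\Theta)$.

Choose $H_X$ on $X$ with $\mu^*H_X-H$ effective, and put $D_\epsilon=\mu^*((1+c)K_X+\epsilon H_X)$. Since $K_{X'/X}$ is exceptional, the extended sections give sections of $mD_\epsilon$. Hence the moving part $mM_\epsilon$ of $|mD_\epsilon|$ satisfies $M_\epsilon\cdot F\cdot H^{g-1}\ge\delta$. As $Y$ is very general, this moving part has no fixed divisor on $Y$ either. Resolving its base locus, we find
\[ \operatorname{vol}_Y(\xi+D_\epsilon)\ \ge\ \xi^{n-1}\cdot M_\epsilon\cdot Y\ \ge\ \Theta^kL^{g-1}H^{g-1}M_\epsilon\ \ge\ (\Theta^k)\,\delta . \]
If $\delta>0$, then letting $\epsilon\to0$ shows that $\xi+(1+c)K_X$ is big on $Y$. Then so is $(2+c)(K_X+L)$, contrary to \eqref{eq:notbig}.

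Hence $P_\sigma(K_F)\equiv0$; that is, $F$ has numerical dimension zero. Such a variety has a good minimal model \cite{Gon11}. A variety whose general Iitaka fiber has a good minimal model has one itself \cite[Thm.~4.4]{Lai11}.
\end{proof}

Let $\phi\colon X_m\to S_m$ be the Iitaka fibration of a good minimal model. We may assume that there is a birational morphism $\nu\colon X'\to X_m$.

\begin{theorem}\label{thm:fibers}
There is a dense open set $S^\circ\subset S_m$ with the following properties. The morphism $X^\circ:=\phi^{-1}(S^\circ)\to S^\circ$ is smooth, and its fibers are \'etale quotients of abelian varieties. There is a splitting
\[ \Omega^1_{X^\circ}=\phi^*\Omega^1_{S^\circ}\oplus E^\circ, \]
and over $S^\circ$ we have $\mu^*E=\nu^*E^\circ$ as subsheaves of $\Omega^1_{X'}$.
\end{theorem}

\begin{proof}
The fiber $F_m=\nu(F)$ is terminal with $K_{F_m}\sim_\Q0$. Let $C\subset F_m$ be a general complete intersection curve of large degree; if $g=1$, take $C=F_m$. Then $\nu$ is an isomorphism near $C$. The bundle $\Omega^1_F|_C$ has degree zero and is nef by \cite{Miy87}. The conormal bundle of $F$ is trivial. So $\Omega^1_F|_C$, $\Omega^1_{X'}|_C$ and, by Lemma~\ref{lem:gmm}, $E|_C$ are all semistable of degree zero.

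We claim that $E|_C\to\Omega^1_F|_C$ is injective. Its kernel is a degree zero subbundle of the trivial conormal bundle, so it is constant. Two general points of $F$ lie on such a curve. Hence, if the kernel is nonzero, there is a nonzero rational one-form $\eta$ on $S$ such that $f^*\eta$ is a rational section of $E$. After blowing up $X'$ in codimension at least two, this section spans a line subbundle $L^{-1}\subset\mu^*E$. Then $L$ is a nef quotient of $\mu^*T_X$ with $L\cdot C=0$.

Along $F$ the map $L^{-1}\to\Omega^1_{X'}$ lands in $\cO_F\cdot f^*\eta$, so $L|_F\cong\cO_F(R)$ with $R$ effective. Since $R\cdot C=0$, the divisor $R$ is exceptional over $F_m$. It is also nef, so $R=0$ by the negativity lemma. Thus $L|_F$ is trivial, and Lemma~\ref{lem:key} with $t=0$ says that $f^*\eta$ does not vanish on $T_F$. This is absurd, and the claim follows.

Comparing ranks and degrees, $E|_C\to\Omega^1_F|_C$ is an isomorphism. So $E|_F$ agrees with $\Omega^1_{F_m}$ away from a subset of codimension two in $F_m$. The bundle $E|_F$ is flat, and $\pi_1(F)\cong\pi_1(F_m)$ by \cite{Tak03}, so $E|_F$ is the pullback of a flat bundle on $F_m$. It follows that $T_{F_m}$ is locally free and flat. A klt variety with locally free tangent sheaf is smooth \cite[Thm.~6.1]{GKKP11}. The real Chern classes of $F_m$ vanish, so by Yau's theorem it is an \'etale quotient of an abelian variety.

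We may now choose $S^\circ$ so that $\phi$ is smooth over it. The rational isomorphism between $\mu^*E$ and $\nu^*\Omega^1_{X^\circ/S^\circ}$ is an isomorphism along $F$, hence over all of $S^\circ$ after shrinking. The resulting map $\Omega^1_{X^\circ/S^\circ}\to\nu_*\Omega^1_{X'}=\Omega^1_{X^\circ}$ is the required splitting.
\end{proof}

\section{Actions of abelian varieties and ramification}

The first two lemmas are known; compare \cite{Chu24,HWZ24}. We include short proofs of the versions that we need.

\begin{lemma}\label{lem:regular}
Let $X$ be smooth projective with $K_X$ nef. Every rational action of an abelian variety $A$ on $X$ is regular. If moreover $a\colon X\to A/G$ is an equivariant morphism with $G$ finite, then $Z=a^{-1}(0)$ is smooth and $X\cong(A\times Z)/G$.
\end{lemma}

\begin{proof}
The birational self-map $(b,x)\mapsto(b,b\cdot x)$ of the minimal model $A\times X$ is an isomorphism in codimension one. So it carries holomorphic vector fields to holomorphic vector fields. Hence $\Lie A$ acts on $X$ by holomorphic vector fields, and their flows extend the action. In the second statement, the action identifies $A\times Z$ with the $G$-torsor $X\times_{A/G}A$ over $X$.
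\end{proof}

\begin{lemma}\label{lem:action}
Let $X$ be smooth projective with $K_X$ nef. Let $X\dashrightarrow S$ be an almost holomorphic fibration whose general fiber $\Phi$ has $K_\Phi\equiv0$, and let $A\subset\Alb X$ be the image of $\Alb\Phi$. Then $A$ acts on $X$, preserving each general fiber, in such a way that the induced homomorphism $A\to\Alb X$ is an isogeny onto $A$. There is an equivariant finite \'etale cover $A\times Z\to X$.
\end{lemma}

\begin{proof}
Since $K_\Phi\equiv 0$, the map $\operatorname{Aut}^0\Phi\to\Alb\Phi$ is an isogeny. So, over the field $\C(S)$, the group $\operatorname{Aut}^0$ of the generic fiber is an abelian variety which surjects onto $A_{\C(S)}$. By Poincar\'e reducibility this surjection has a section up to isogeny. This gives a rational action of $A$ on $X$. Now apply Lemma~\ref{lem:regular}, using a quotient of $\Alb X$ onto which $A$ maps by an isogeny.
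\end{proof}

We return to the situation of Theorem~\ref{thm:fibers}.

\begin{lemma}\label{lem:cover}
The fibers of $X^\circ\to S^\circ$ are all isomorphic. After shrinking $S^\circ$, there are a connected finite \'etale Galois morphism $U\to X^\circ$ with group $\Gamma$ and an abelian variety $A$ of dimension $g$ such that:
\begin{enumerate}
\item $\Gamma$ acts faithfully on $A$ by group automorphisms, and $A\rtimes\Gamma$ acts on $U$ over $S^\circ$;
\item $V=\Lie A$ trivializes $T_{U/S^\circ}$, and $A$ preserves $E^\circ$;
\item there is an $A\rtimes\Gamma$-equivariant morphism $a\colon U\to A'$, where $A$ acts transitively on $A'$ with finite stabilizer $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The splitting in Theorem~\ref{thm:fibers} lifts local vector fields from $S^\circ$ to $X^\circ$, so the family is locally trivial. Some component of the Isom scheme therefore dominates $S^\circ$. After shrinking $S^\circ$, we obtain a finite \'etale morphism $A\times S_1\to X^\circ$ over $S^\circ$, where $A$ is an abelian variety and $S_1\to S^\circ$ is finite \'etale.

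On the fiber product of $A\times S_1$ with itself over $X^\circ$, the two copies of $V$ give two frames of the relative tangent bundle. They differ by a holomorphic matrix with values in the countable set $\operatorname{End}(A)\otimes\Q$, which is therefore locally constant. So $V$ descends to a local system $\mathbb V\subset T_{X^\circ/S^\circ}$ with finite monodromy group $\Gamma\subset\mathrm{GL}(V)$. Let $U$ be the associated $\Gamma$-torsor. The action of $A$ descends from $A\times S_1$ to $U$. Dividing $A$ by the kernel of this action gives (1).

On $A\times S_1$ the bundle $E^\circ$ has a frame $dz_i+\eta_i$, where the $\eta_i$ are sections of the pullback of $\Omega^1_{S_1}$. They are constant along $A$, which proves (2).

For (3), let $\mathcal L$ be the pullback to $U$ of an ample line bundle on $X_m$. Let $a(u)$ be the pullback of $\mathcal L$ under the orbit map $A\to U$ of $u$. This is an ample line bundle on $A$. We take $A'$ to be the component of $\operatorname{Pic}A$ which contains it.
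\end{proof}

\begin{prop}\label{prop:etale}
Let $\pi\colon\wt X\to X$ be the normalization of $X$ in the function field of $U$. If $E$ is integrable, then $\pi$ is \'etale.
\end{prop}

\begin{proof}
Let $\cF$ be the foliation with conormal bundle $E$. Suppose that $\pi$ is not \'etale. By purity its branch locus is a nonzero divisor $\Delta$.

\emph{Step 1: $\Delta$ is a union of leaves.} The rational vector fields in $V$ preserve $\cF$ and generically give a frame of its normal bundle. In a foliation chart, this multivalued frame is locally constant along the leaves. Suppose that a component of $\Delta$ is not invariant. Then a small loop around it can be drawn inside a general plaque, so the frame has trivial monodromy along this loop. As $\Gamma$ acts faithfully on $V$, the map $\pi$ is unramified along that component, which is a contradiction.

So $\Delta$ is locally the preimage of a hypersurface in a transversal. In particular, its smooth locus $\Delta^{\mathrm{sm}}$ is also a union of leaves.

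Over $X\setminus\operatorname{Sing}\Delta$ the variety $\wt X$ is smooth, so $a$ extends to a morphism there. Let $R$ be a connected component of $\pi^{-1}(\Delta^{\mathrm{sm}})$. It is fixed pointwise by some $\gamma\ne1$ in $\Gamma$, and therefore
\begin{equation}\label{eq:fixed}
\gamma\text{ fixes every point of }a(R).
\end{equation}

\emph{Step 2: a degenerating family of curves.} Put $B=(\gamma-1)A$. This is a nonzero abelian subvariety, and $\gamma$ fixes no nonzero vector of $\Lie B$. At a smooth fixed point of a finite order automorphism there are algebraic local coordinates consisting of eigenfunctions, and their coordinate axes are invariant curves. We use this twice.

At $0\in B$, it gives a smooth projective curve $C$ with an action of $\gamma$, a fixed point $c_0$, and a nonconstant equivariant map $C\to B$ sending $c_0$ to $0$. At a general point $x\in R$, it gives a smooth curve $T$ with an action of $\gamma$, a fixed point $0$, and an equivariant map $\delta\colon T\to\wt X$ with $\delta(0)=x$. We may assume that $\delta(T\setminus 0)$ lies over an open set of $X$ on which $X$, $X'$ and $X^\circ$ are identified.

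The rational map $(c,t)\mapsto c\cdot\delta(t)$ from $C\times T$ to $\wt X$ is $\gamma$-equivariant. Resolve it equivariantly by blowing up points, to obtain a morphism $u\colon\Sigma\to\wt X$. After shrinking $T$, all the blow-ups lie over $0$. Put $\mathcal E=(\pi u)^*E$. By Theorem~\ref{thm:fibers} and Lemma~\ref{lem:cover}, for general $t$ the restriction of $\mathcal E$ to $\Sigma_t=C$ is $V^*\otimes\cO_C$. Its natural map to $\Omega^1_C$ is the pullback of forms along $C\to B\subset A$.

\emph{Step 3: the central fiber maps into a leaf.} The bundle $\mathcal E^*$ has degree zero on $\Sigma_0$ and is nef on every component. So it is numerically flat on every component. In particular it is trivial on the exceptional curves, and thus descends to $C\times T$. On $C\times 0$, the bundle $\mathcal E$ is semistable of degree zero and has at least $g$ independent sections by semicontinuity. So it is trivial there too.

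Hence $\mathcal E$ is the pullback of a $\gamma$-equivariant bundle $\mathcal W$ on $T$. Restricting to $c_0\times T$ shows that $\mathcal W=(\pi\delta)^*E$. Since $E$ is a bundle on $X$, the automorphism $\gamma$ acts trivially on the fiber $\mathcal W(0)$.

Pullback of forms gives an equivariant map $\mathcal W\to H^0(C,\Omega^1_C)\otimes\cO_T$. For general $t$, and hence for all $t$, it takes values in the image of $(\Lie B)^*$. This space has no nonzero $\gamma$-invariants, so the map vanishes at $t=0$. In other words, $\pi u$ is tangent to $\cF$ along the main component of $\Sigma_0$. It is also tangent to $\cF$ along each exceptional curve, because there $\mathcal E$ is trivial and $H^0(\PP^1,\Omega^1)=0$.

The curve $\Sigma_0$ is connected and $u(\Sigma_0)$ contains $x$. So $\pi u(\Sigma_0)$ lies in the leaf through $\pi(x)$. By Step 1, $u(\Sigma_0)\subset R$.

Finally, $a\circ u$ is the map $(c,t)\mapsto c\cdot a(\delta(t))$. By \eqref{eq:fixed}, $\gamma$ fixes $c\cdot a(x)$ for every $c\in C$. Thus $\gamma-1$ maps the image of $C$ into the finite group $G$. This is impossible, since $\gamma-1$ is an isogeny of $B$.
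\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) follows from Lemma~\ref{lem:gmm}, Theorem~\ref{thm:fibers} and Lemma~\ref{lem:cover}. For (2), $\wt X\to X$ is \'etale by Proposition~\ref{prop:etale}, so $a$ extends to a morphism $\wt X\to A'\cong A/G$. The \'etale cover $\wt X\times_{A'}A$ is birational to $U\times_{A'}A$, which is the product of $A$ with a fiber of $U\to A'$. A connected component is therefore birational to some $A\times Z$. Finally, $\kappa(Z)=\kappa(X)=\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1). In the preceding proof $K_{\wt X}$ is now nef, so Lemma~\ref{lem:regular} gives an \'etale cover $A\times Z\to\wt X\to X$, with $K_Z$ nef and big. The bundle $E$ is $A$-invariant and generically complementary to $\Omega^1_Z$. So it is generically spanned by forms $dz_i+\eta_i$ with $\eta_i$ rational on $Z$. Integrability means that $d\eta_i=0$.

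Assume (2), and let $Y\to X$ be a Galois \'etale cover which dominates $A\times Z$. As $Y$ is not uniruled, its nonzero vector fields have no zeros. They are tangent to the Iitaka fibers, which have dimension $g$. Hence $V=H^0(Y,T_Y)$ equals $\Lie A$. The map $Y\to A$ gives a closed $V$-valued one-form $\alpha$ with $\alpha(v)=v$ for $v\in V$. Averaging over the Galois group, we may take $\alpha$ to be equivariant. Then $\ker\alpha$ descends to a regular foliation on $X$. Its normal bundle is trivial on $Y$, hence nef.
\end{proof}

\begin{remark}
If $E$ is spanned by PLI holomorphic forms, these forms take constant values on $V$ and so trivialize $\mathbb V$. Then $\Gamma=1$ and $\wt X=X$. For minimal $X$ we recover the isomorphism $X\cong(A\times Z)/G$ of \cite[Thm.~A]{CCH23}.
\end{remark}

We turn to Theorem~\ref{thm:C}, where we may assume $n\ge2$. Let $X$ be a smooth good minimal model, and let $\theta\in H^0(X,\Omega^1_X\otimes L)$ define a regular foliation $\cF$ of codimension one, with $L$ nef. Bott's partial connection shows that $c_1(L)^2=0$ and that $L$ is flat on each leaf. The invariant prime divisors are exactly the compact leaves. They are smooth, disjoint and nef. If $L\not\equiv0$, the Hodge index theorem shows that they are numerically proportional to $L$.

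\begin{lemma}\label{lem:semiample}
Let $F$ be a general fiber of the Iitaka fibration of $X$. On some cover of $F$, the bundle $L$ is numerically equivalent to a semiample $\Q$-divisor.
\end{lemma}

\begin{proof}
Let $A_F\times F_0\to F$ be a Beauville--Bogomolov cover. The pullback of $L$ is a sum of nef classes from the two factors, and nef classes on $A_F$ are numerically semiample. So it suffices to treat $L|_{F_0}$ for a general slice $F_0$, and we may assume $L|_{F_0}\not\equiv0$.

Suppose that $\cF$ has a compact leaf $\Lambda$. Each component $\Lambda'$ of $\Lambda\cap F$ is smooth and nef with $K_{\Lambda'}\equiv0$, so $K_{\Lambda'}$ is torsion. The pair $(F,\Lambda')$ is plt with $K_F+\Lambda'\sim_\Q\Lambda'$. By \cite[Cor.~1.8]{DHP13}, the sections of $mK_{\Lambda'}$ extend to $m(K_F+\Lambda')$ for divisible $m$. So $\Lambda'$ is semiample and we are done. From now on there is no compact leaf.

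We next use an argument of Bogomolov and Reider. Fix $H$ ample on $X$, and put $\langle x,y\rangle=x\cdot y\cdot H^{n-2}$. Let $M\equiv bL$ with $b>0$, and consider the extension
\[ 0\to\cO_X\to\mathcal V\to M\to0 \]
given by a class in $H^1(X,M^{-1})$. If $\mathcal V$ is $H$-semistable, then $\mathcal End(\mathcal V)$ is flat by \cite[Cor.~3.10]{Sim92}, hence trivial on $F_0$. Then $\mathcal V|_{F_0}\cong M_0^{\oplus2}$ has a section without zeros. So $M|_{F_0}=M_0^2$ is globally generated and we are done.

We may thus assume that all these extensions are unstable. A saturated destabilizing line bundle has the form $M(-D)$ with $D\ge0$, and the extension class dies in $H^1(X,M^{-1}(D))$. Since $c_2(\mathcal V)=0$, we have $\langle M-D,D\rangle\le0$. So $M-2D$ has nonnegative square and positive degree. The Hodge index theorem gives $\langle M,M-2D\rangle\ge0$. As $M$ is nef, we get $\langle M,D\rangle=0$ and $\langle D,D\rangle\ge0$. Hence
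\begin{equation}\label{eq:half}
D\equiv b'L\quad\text{with }0\le b'<b/2 .
\end{equation}

Let $t_i$ be local submersions defining $\cF$. On an overlap write $t_i=\varphi(t_j)$, and let $\{\varphi\}$ be the Schwarzian derivative. Consider the equations
\[ q_j=\varphi'^2q_i+\{\varphi\},\qquad r_j=\varphi'^3r_i+2\varphi'\varphi''q_i+\{\varphi\}' \]
for meromorphic functions $q_i,r_i$ on the charts. They are the transformation rules of a projective connection and of its derivative. The holomorphic solutions of the first equation form a torsor under $L^{-2}$. By \eqref{eq:half} there is a global solution with poles bounded by some $D_2\equiv b_2L$, where $b_2<1$. The solutions of the second equation with poles bounded by $D_2$ form a torsor under $L^{-3}(D_2)$. So there is a global solution with poles bounded by some $D_3\ge D_2$, where $D_3\equiv b_3L$ and $b_3<(3+b_2)/2<2$.

The forms $\beta_i=dq_i-r_i\,dt_i$ satisfy $\beta_j=\varphi'^2\beta_i$. On a log resolution of $D_2$, they define a map
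\[ \beta\colon M\to\Omega^1(\log D_2),\qquad M:=L^2(-D_3)\equiv(2-b_3)L . \]
If $\beta=0$, then $q_i$ is a function of $t_i$. It has no poles, as there is no compact leaf. So the $q_i$ define a transverse projective structure. Its developing map restricts to a morphism $F_0\to\PP^1$, under which $T_{\PP^1}$ pulls back to $L$, and we are done.

Suppose $\beta\ne0$. The conormal bundle of $F_0$ is an extension of trivial bundles and $M|_{F_0}$ has positive degree. So $\beta$ induces a nonzero logarithmic form on the resolution of $F_0$. Since $\Omega^1_{F_0}$ is semistable of degree zero, $D_2\neq0$. As $F_0$ is simply connected, $M|_{F_0}$ is $\Q$-linearly equivalent to a positive multiple of $D_2|_{F_0}$. On a cover $T\to F_0$ we can therefore write $M=\cO_T(P)$, where $P$ is effective and its support is the preimage of $D_2$.

Then $\beta$ gives a nonzero holomorphic one-form on $T$ which pulls back to zero on each component of $P$. So these components generate a proper abelian subvariety of $\Alb T$. The map from $T$ to the quotient is nonconstant and contracts them to points (cf.~\cite{Tot00}). Since $P$ is nef, the Hodge index theorem shows that it is numerically proportional to the pullback of an ample divisor under this map.
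\end{proof}

\begin{lemma}\label{lem:reduction}
In the situation of Theorem~\ref{thm:C}, there is an almost holomorphic fibration $h\colon X\dashrightarrow S$ such that $K_X$ and all the $L_i$ are trivial on a Beauville--Bogomolov cover of the general fiber $\Phi$. On a suitable model of $h$, for every rational $\epsilon>0$, the divisor $K_X+\epsilon\sum L_i$ is $\Q$-linearly equivalent to the pullback of a big $\Q$-divisor.
\end{lemma}

\begin{proof}
Put $L=\sum L_i$, and let $h$ be the nef reduction of $K_X+L$ \cite{BCE02}. Then $K_X$ and the $L_i$ are numerically trivial on $\Phi$. On a Beauville--Bogomolov cover of $\Phi$, the bundle $\Omega^1_X$ is filtered by trivial bundles and by the cotangent bundle of the simply connected factor. The latter receives no nonzero map from a numerically trivial line bundle. So $\theta_i$ induces a nonzero map $L_i^{-1}\to\cO$, and $L_i$ is trivial on this cover.

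Write $\operatorname{nd}$ for numerical dimension. By Lemma~\ref{lem:semiample}, the Iitaka fiber $F$ is covered by subvarieties of codimension $\operatorname{nd}(L|_F)$ on which $L\equiv0$. Hence
\[ \dim S\le\kappa(X)+\operatorname{nd}(L|_F)\le\operatorname{nd}(K_X+\epsilon L). \]
So the nef divisor on $S$ given by (D) is big.
\end{proof}

\begin{prop}\label{prop:closed}
On a finite \'etale cover of $X$, the foliation $\cF$ is defined by a closed rational one-form $\omega$ with polar divisor $P$ such that $L\cong\cO(P)$ and $\theta=\omega$.
\end{prop}

\begin{proof}
Take $h$ as in Lemma~\ref{lem:reduction} for the single form $\theta$. By Lemma~\ref{lem:key}, $\theta|_\Phi\neq0$. On a Beauville--Bogomolov cover it is a nonzero holomorphic one-form, so it has no zeros.

Pass to a cover $Y\to X$ which is \'etale along the general fiber of $h$ and makes $L$ trivial there. Let $h_1\colon Y\to S_1$ be the induced fibration. Over an open set of $S_1$ we may regard $\theta$ as a holomorphic one-form. Locally $d\theta=b\wedge\theta$. Since $\theta$ is closed and nowhere zero on the fibers, there is a unique such $b$ which vanishes on them. As the fibers are compact, $b$ is pulled back from $S_1$.

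It follows that the class $[\theta]$ satisfies $\nabla[\theta]=b\otimes[\theta]$ for the Gauss--Manin connection. So it spans a rank one local subsystem of $R^1h_{1*}\C$. Such a subsystem has finite monodromy \cite[Cor.~4.2.8]{Del71}, and we enlarge $Y$ to make it trivial. By the global invariant cycle theorem \cite[Thm.~4.1.1]{Del71}, a flat generator is the restriction of a holomorphic one-form on $Y$. It is therefore of the form $\psi[\theta]$ with $\psi$ a rational function on $S_1$. Flatness says that $\omega=\psi\theta$ is closed.

We may assume that $\C(Y)/\C(X)$ is Galois. For $\gamma$ in the Galois group, $\gamma^*\omega/\omega$ is constant on the leaves and on the general fibers. These are transverse, so it is a constant $\chi(\gamma)$. Let $\pi\colon\wt X\to X$ be the normalization of $X$ in the fixed field of $\ker\chi$, and let $m$ be its degree. Then $\wt X$ is obtained by extracting an $m$th root of the rational section $\omega^m$ of $L^{-m}$. The divisor of this section is supported on compact leaves $\Lambda_j$, which miss the general fiber of $h$. Thus $\wt X$ is smooth, and
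\[ K_{\wt X}=\pi^*\Bigl(K_X+\sum c_j\Lambda_j\Bigr),\qquad c_j\ge0, \]
is nef.

By the invariant cycle theorem again, some holomorphic one-form $\alpha$ on $\wt X$ agrees with $\omega$ on the general fibers. Averaging, we may assume that $\gamma^*\alpha=\chi(\gamma)\alpha$. Lemma~\ref{lem:action} gives an abelian variety $A$ acting on $\wt X$ along the fibers, and a vector field $v\in\Lie A$ with $\omega(v)=\alpha(v)=1$.

Suppose that $R$ is a component of the ramification divisor. It is a component of the complement of an $A$-invariant open set, namely a union of general fibers. So $v$ is tangent to $R$. But $R$ is fixed pointwise by some $\gamma$ with $\chi(\gamma)\neq1$, so $\alpha$ pulls back to zero on $R$. This contradicts $\alpha(v)=1$. Hence $\pi$ is \'etale. Finally, $\omega(v)=1$ shows that $\omega$ has no divisorial zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
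By Proposition~\ref{prop:closed}, after an \'etale cover each $\theta_i$ is a closed rational form $\omega_i$ with polar divisor $P_i$, and $L_i=\cO(P_i)$. The support of $\sum P_i$ has simple normal crossings by the PLI condition. Take $h$ as in Lemma~\ref{lem:reduction}. Its general fiber $\Phi$ misses all the $P_i$.

We claim that the forms $\omega_i|_\Phi$ are linearly independent. Let $\omega=\sum_{i\in I}c_i\omega_i$, where $I\ne\emptyset$ and all $c_i\ne0$. Let $D$ be the support of $\sum_{j\notin I}P_j$. The sheaf $T_X(-\log D)$ contains $\bigcap_{j\notin I}\ker\theta_j$, so it surjects onto $\bigoplus_{i\in I}\cO(P_i)$. Hence $\omega$ maps both $T_X$ and $T_X(-\log D)$ onto the fractional ideal $\sum_{i\in I}\cO(P_i)$.

On a blow-up this fractional ideal becomes a line bundle $L$. It is nef, being a quotient of $\bigoplus_{i\in I}L_i$, and it is trivial on $\Phi$. Moreover $\frac12D+L\ge\epsilon\sum_{i=1}^gP_i$ for small $\epsilon>0$. By Lemma~\ref{lem:reduction}, the hypotheses of Lemma~\ref{lem:key} hold. So $\omega|_\Phi\ne0$, as claimed.

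The invariant cycle theorem gives holomorphic forms $\alpha_i$ on $X$ which agree with $\omega_i$ on the general fibers. By the claim they are linearly independent on the abelian variety $A$ of Lemma~\ref{lem:action}, so $\dim A\ge g$. On the cover $A\times Z$, the closed form $\omega_i-\alpha_i$ vanishes on the $A$-orbits. It is therefore pulled back from $Z$. Absorbing into it the part of $\alpha_i$ which comes from $Z$ completes the proof.
\end{proof}

We end with the two examples announced in the introduction.

\begin{example}\label{ex:nonint}
Let $C$ be an elliptic curve. Let $S$ be the blow-up of $C\times C$ at its sixteen $2$-torsion points, with total exceptional divisor $e$, and let $F_1,F_2$ be the pullbacks of the origin under the projections. The four vertical and the four horizontal curves through these points have strict transforms $\Delta_i\sim4F_i-e$, $i=1,2$. Their sum $\Delta$ is a disjoint union of eight elliptic curves. Put
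\[ M=2F_1+2F_2-e,\qquad L=4F_1+4F_2-e . \]
Then $\Delta\sim2M$. The divisor $L\sim\Delta_1+4F_2\sim\Delta_2+4F_1$ is base-point-free and trivial on $\Delta$. The divisor $L-M$ is also base-point-free.

For general $s_1,s_2\in H^0(S,L)$, the form $\eta=s_1dx_1+s_2dx_2$ has finitely many zeros, and its pullback to $\Delta$ has none. Choose $\sigma\in H^0(S,L-M)$ not vanishing at the zeros of $\eta$. Let $Z\to S$ be the double cover branched along $\Delta$, and let $w\in H^0(Z,M)$ be the anti-invariant equation of its ramification divisor. On $C\times Z$, the $L$-valued form
\[ \theta=\eta+\sigma w\,dz \]
is invariant under the involution which acts by $-1$ on $C$ and by the covering involution on $Z$. The quotient has $A_1$-singularities along smooth curves. Let $X$ be the crepant resolution obtained by blowing them up.

The form $\theta$ descends to a section of $\Omega^1_X\otimes L$. It has no zeros over $S\setminus\Delta$, by the choice of $\sigma$. Near a fiber over $\Delta$, the threefold $X$ is the product of a surface with a disc in $\Delta$, and $\theta$ is nonzero in the direction of the disc. So $X$ satisfies $(\dagger)$ with $g=1$. Its canonical class is the pullback of $K_S+M=2F_1+2F_2$, so $X$ is a good minimal model with $\kappa(X)=2$.

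The fibers over $\Delta$ have Kodaira type $\mathrm I_0^*$. They are trees of rational curves, so they lift to every \'etale cover of $X$. Hence the Albanese map of every such cover contracts the elliptic fibers. An abelian factor would lie in these fibers and would not be contracted. So no \'etale cover of $X$ is birational to a product with a nonzero abelian variety.
\end{example}

\begin{example}\label{ex:shimura}
We use a classical family of abelian varieties. The hermitian form $\operatorname{diag}(1,\sqrt2)$ over $\Q(\sqrt2,i)$ is definite at one real place of $\Q(\sqrt2)$ and indefinite at the other. At sufficiently deep level, it gives a compact Shimura curve $C$ of genus at least two with a family $X\to C$ of abelian fourfolds. Here $K_X$ is the pullback of an ample divisor, so $X$ is a good minimal model with $\kappa(X)=1$.

The first cohomology of the fibers splits into four Galois conjugate local systems of rank two, each with Zariski dense monodromy in $\mathrm{SL}_2$. One of them, $W$, is unitary and of pure type $(1,0)$. Its local flat sections are holomorphic linear functions on the relative Lie algebra, and their differentials descend to $X$. They span an integrable flat subbundle $E\subset\Omega^1_X$ of rank $g=2$. Thus $(\dagger)$ holds with $\kappa(X)=n-g-2$.

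No finite index subgroup of the monodromy group has nonzero invariants. So the Albanese map of every \'etale cover contracts the Iitaka fibers. As before, no such cover is birational to a product with a nonzero abelian variety. Multiplying $X$ by an abelian variety gives, for every $g\ge2$, an example whose abelian factors have dimension at most $g-2$.
\end{example}

\end{document}
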